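\documentclass[aps,prresearch,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Stiffening and Universal Damping of Spin Sound in Bose Mixtures with Fermion-Mediated Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a polarized Fermi sea acts on the spin branch of a symmetric, repulsive binary Bose-Einstein condensate, which Gaussian theory finds to be unaffected. We obtain the one-loop self-energy at all momenta, keeping the retardation and screening of the induced interaction. At this order we prove that, for every mass ratio and density ratio and throughout the stable region, the fermions raise the spin sound velocity and lower the spin susceptibility and the long-wavelength spin structure factor. The Feynman relation fails in the spin channel. Every spin excitation acquires a finite lifetime at zero temperature, with a damping rate proportional to $q^5$ at small momentum. Near the miscibility threshold we go beyond the loop expansion. At any coupling for which Landau theory applies, the damping of spin sound obeys $\gamma/\omega=(59\pi/1120)f_n^2(q/k_F)^4$, where $f_n$ is the normal fraction of the bosons and $k_F$ is the Fermi momentum.
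\end{abstract}
\maketitle

Particles that share a medium interact through its excitations. Conduction electrons couple distant magnetic moments in a metal~\cite{RK54}, and superfluid helium couples the fermions dissolved in it~\cite{BP91}. Ultracold Bose-Fermi mixtures bring such interactions under experimental control. Interactions carried by a Fermi sea have been detected in condensates and among polarons~\cite{DES19,EDR20,BAR24}, and their influence on sound has been measured~\cite{PAT23}. The theory of density sound in these mixtures is well developed at both weak~\cite{YIP01,VIV02,SAN05} and strong~\cite{SHE24} coupling.

A binary condensate also carries spin sound~\cite{KIM20}. Liao~\cite{LIAO20} treated a binary condensate in a polarized Fermi sea at Gaussian order. For two equivalent components, that theory modifies and damps only the density branch. The spin branch keeps its Bogoliubov form, and the spin structure factor is independent of the fermions and obeys the Feynman relation. Related work covers Landau damping in spinor Bose-Fermi mixtures~\cite{PIX15}, decay and superfluid drag in purely bosonic mixtures~\cite{REC19,FIL05,ROM21}, and the mass~\cite{BIS73,TRE13} and mutual repulsion~\cite{LEV24,LEV26} of impurities at vanishing density. To our knowledge, the leading effect of the fermions on the spin branch of Ref.~\cite{LIAO20} has not been determined. Symmetry forbids only a linear coupling to this branch, and we shall see that the effect starts at second order in the Bose-Fermi coupling.

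In this work we find that effect over the whole stable region. First, we derive the one-loop self-energy of the spin branch. Second, we obtain the spin sound velocity, susceptibility and structure factor, and prove that each is shifted in a fixed direction. Third, we calculate the damping rate. Finally, we use Landau theory to derive damping laws near the miscibility threshold that require no expansion in the Bose-Fermi coupling.

We study a uniform three-dimensional mixture at zero temperature, with Hamiltonian density ($\hbar=1$)
\begin{eqnarray}
\mathcal{H}&=&\sum_{\sigma=\uparrow,\downarrow}\left(\frac{|\nabla\phi_\sigma|^2}{2m_B}+\frac{g}{2}n_\sigma^2+g_{F\sigma}n_\sigma\psi^\dagger\psi\right)\nonumber\\
&&+g_{\uparrow\downarrow}n_\uparrow n_\downarrow+\frac{|\nabla\psi|^2}{2m_F}.
\end{eqnarray}
Here $\phi_\sigma$ and $\psi$ are the Bose and Fermi fields, $n_\sigma=\phi_\sigma^\dagger\phi_\sigma$, $g=4\pi a_{BB}/m_B$, and $0\le g_{\uparrow\downarrow}<g$. Each Bose component has mean density $n_B=n/2$. Until the last step we take $g_{F\sigma}=g_{FB}=2\pi a_{FB}(m_F^{-1}+m_B^{-1})\neq0$, which is the case solved in Ref.~\cite{LIAO20}. The fermions have density $n_F=k_F^3/6\pi^2$, velocity $v_F=k_F/m_F$ and density of states $N_F=m_Fk_F/2\pi^2$. We define $\epsilon_k=k^2/2m_B$ and
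\begin{equation}
U_\pm=(g\pm g_{\uparrow\downarrow})n_B=m_Bc_\pm^2,\qquad F=\frac{ng_{FB}^2N_F}{U_+}.
\end{equation}
The stable region of Ref.~\cite{LIAO20} is $F<1$. All comparisons with $g_{FB}=0$ are made at fixed densities.

We use density and phase variables~\cite{POP87}, $\phi_{\uparrow,\downarrow}=\sqrt{n_B(1+\eta\pm s)}\,e^{i(\theta\pm\varphi)}$. With $\zeta=s/(1+\eta)$ and $\mathbf{v}=\nabla\theta/m_B$, the imaginary-time Lagrangian of the bosons is
\begin{eqnarray}
\frac{\mathcal{L}_B}{n}&=&i\eta\partial_\tau\theta+is\partial_\tau\varphi+\frac{U_+\eta^2+U_-s^2}{2}\nonumber\\
&&+\frac{1+\eta}{2m_B}\left[(\nabla\theta)^2+(\nabla\varphi)^2\right]+s\,\mathbf{v}\cdot\nabla\varphi\nonumber\\
&&+\frac{(\nabla\eta)^2}{8m_B(1+\eta)}+\frac{(1+\eta)(\nabla\zeta)^2}{8m_B(1-\zeta^2)}.
\label{eq:L}
\end{eqnarray}
Integrating out the fermions adds a functional of $\eta$ alone. Its quadratic part is $-\frac12n^2g_{FB}^2N_F\ell|\eta|^2$, where $\ell$ is the normalized Lindhard function at momentum $k$ and imaginary frequency $i\nu$. In terms of $z=k/2k_F$ and $u=|\nu|/kv_F$,
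\begin{subequations}
\label{eq:ell}
\begin{eqnarray}
\ell&=&\int_0^\infty dx\,\varrho(x)\frac{x^2}{x^2+u^2},\\
\varrho(x)&=&\frac{[1-(x-z)^2]_+-[1-(x+z)^2]_+}{4zx},
\end{eqnarray}
\end{subequations}
with $[y]_+=\max(y,0)$. It satisfies $0<\ell\le1$.

At Gaussian order the two sectors separate. The spin fields are
\begin{subequations}
\label{eq:modes}
\begin{eqnarray}
s&=&\sum_{\mathbf q}\sqrt{\frac{S_q}{nV}}\left(b_{\mathbf q}e^{i\mathbf{q\cdot r}}+\mathrm{H.c.}\right),\\
\varphi&=&\sum_{\mathbf q}\frac{1}{2i\sqrt{nVS_q}}\left(b_{\mathbf q}e^{i\mathbf{q\cdot r}}-\mathrm{H.c.}\right),
\end{eqnarray}
\end{subequations}
where $V$ is the volume, $S_q=\epsilon_q/\omega_q$, and $\omega_q=\sqrt{\epsilon_q(\epsilon_q+2U_-)}$. The propagator of $\eta$ is
\begin{equation}
D(k,i\nu)=\frac{2\epsilon_k/n}{\nu^2+\epsilon_k^2+2\epsilon_kU_+(1-F\ell)}.
\label{eq:D}
\end{equation}
The frequency $\omega_q$ and the poles of $D$ are the two branches of Ref.~\cite{LIAO20}. The extra density fluctuations caused by the fermions are described by $\Delta=D-D|_{F=0}$. For $0<F<1$,
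\begin{equation}
0<\Delta\le\Delta_0\equiv\frac{4g_{FB}^2N_F\,\ell\,\epsilon_k^2}{(\nu^2+\epsilon_k^2)^2}.
\label{eq:Delta}
\end{equation}

We now go one order further in the loop expansion. Formally, one introduces $N$ fermion flavors, multiplies $n$ by $N$ and divides all couplings by $N$. This multiplies the action by $N$ at fixed $U_\pm$ and $F$, and we keep the terms of relative order $1/N$. Physically, the expansion requires a dilute Bose gas and small induced fluctuations, $\int_{k\nu}\Delta\ll1$, where $\int_{k\nu}\equiv\int d^3k\,d\nu/(2\pi)^4$. By Eq.~(\ref{eq:Delta}), this integral is $O(k_F^2a_{FB}^2)$ at fixed mass ratio, uniformly in $F<1$.

The vertices needed for the spin self-energy follow from Eq.~(\ref{eq:L}):
\begin{subequations}
\begin{eqnarray}
\frac{\mathcal{L}_3}{n}&=&s\,\mathbf{v}\cdot\nabla\varphi+\frac{\eta\left[4(\nabla\varphi)^2+(\nabla s)^2+2s\nabla^2s\right]}{8m_B},\qquad\\
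\frac{\mathcal{L}_4}{n}&=&\frac{\eta^2(\nabla s)^2+4\eta s\nabla\eta\cdot\nabla s+s^2(\nabla\eta)^2}{8m_B}.
\end{eqnarray}
\end{subequations}
Fermion loops with three or more legs attach only to $\eta$. At this order they enter only through tadpoles, which cancel at fixed density. Vertices with four spin fields, ordering terms, and the renormalization of $g$ and $g_{\uparrow\downarrow}$ give contributions independent of the fermions.

Completing the square in $\theta$ in the Gaussian action splits $\mathbf v$ into two independent parts. One has a static propagator that does not involve the fermions. The other obeys the continuity equation, $\mathbf{v}=\Omega\,\mathbf{k}\,\eta/k^2$ with $\Omega=i\nu$. All dependence on the fermions is therefore obtained by contracting $\eta$, and this second part of $\mathbf v$, with $\Delta$.

Let $\mathbf{p}=\mathbf{q}-\mathbf{k}$. Inserting Eq.~(\ref{eq:modes}) in $\mathcal{L}_3$, the coefficients of $\eta\,b^\dagger_{\mathbf p}b_{\mathbf q}/V$ and $\eta\,b_{-\mathbf p}b_{\mathbf q}/V$ are $M_+$ and $-M_-$, where
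\begin{eqnarray}
M_\pm&=&\frac{1}{4m_B\sqrt{S_qS_p}}\Big[\mathbf{q\cdot p}\pm S_qS_p(\mathbf{q\cdot p}-q^2-p^2)\nonumber\\
&&\qquad+\frac{\Omega}{\epsilon_k}\,\mathbf{k}\cdot(S_q\mathbf{p}\pm S_p\mathbf{q})\Big].
\label{eq:M}
\end{eqnarray}
First order in $\mathcal{L}_4$ and second order in $\mathcal{L}_3$ give the fermion-induced self-energy
\begin{equation}
\Sigma(q,i\omega)=\int_{k\nu}\Delta\left[\frac{S_q(\epsilon_q+\epsilon_k)}{2}-\sum_\pm\frac{M_\pm^2}{\omega_p\pm i(\nu-\omega)}\right].
\label{eq:Sigma}
\end{equation}
The pole of the spin branch moves by $\Sigma(q,\omega_q+i0)$, with the continuation made after the integration. No cutoff is needed. At large $k$ and $\nu\sim k^2$, the $O(k^2)$ terms in the bracket cancel and the $O(k)$ terms are odd in $\mathbf k$, while $\int d\nu\,\Delta=O(k^{-4})$.

Consider first long wavelengths. As $q\to0$, the average over the direction of $\mathbf k$ gives
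\begin{equation}
M_\pm^2\to\frac{\omega_q(\omega_k\mp i\nu)^2}{12\,\omega_k}+\frac{S_q(\epsilon_k^2\pm i\nu\omega_k)^2}{4\epsilon_k\omega_k}.
\label{eq:Msmall}
\end{equation}
We insert this in Eq.~(\ref{eq:Sigma}) and use $\omega_k^2-\epsilon_k^2=2\epsilon_kU_-$ and $S_qU_-\to\omega_q/2$. The result is $\Sigma=\omega_q(A+B)/2$, with
\begin{equation}
A=\int_{k\nu}\Delta\,\frac{\nu^2+\epsilon_k^2}{\nu^2+\omega_k^2},\qquad
B=\int_{k\nu}\Delta\,\frac{\nu^2-\omega_k^2/3}{\nu^2+\omega_k^2}.
\label{eq:AB}
\end{equation}
Here $B$ comes from the first term of Eq.~(\ref{eq:Msmall}), which has two external $\varphi$ legs. The remaining terms have two external $s$ legs and give $A$. The mixed term is of order $q^2\omega$ and can be dropped. The long-wavelength spin Lagrangian is thus
\begin{equation}
\frac{\mathcal{L}_s}{n}=is\partial_\tau\varphi+(1+A)\frac{U_-s^2}{2}+(1+B)\frac{(\nabla\varphi)^2}{2m_B}.
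\label{eq:Ls}
\end{equation}
It yields the relative shifts of the spin sound velocity, the spin susceptibility $\chi$, and the spin structure factor $S_\sigma(q\to0)$:
\begin{equation}
\frac{\delta c_-}{c_-}=\frac{A+B}{2},\quad
\frac{\delta\chi}{\chi}=-A,\quad
\frac{\delta S_\sigma}{S_\sigma}=\frac{B-A}{2}.
\label{eq:shifts}
\end{equation}
Since $\Delta>0$, Eq.~(\ref{eq:AB}) shows that $A>0$ and $A>B$. The fermions therefore always lower $\chi$ and $S_\sigma$.

The sign of $A+B$ takes more work, because its kernel is negative at small $k$ and $\nu$. We first show that
\begin{equation}
w\le\frac1\ell-1\le13w,\qquad w=\max\left(\frac{z^2+u^2}{3},\frac{\pi u}{4}\right).
\label{eq:lemma}
\end{equation}
The weight in Eq.~(\ref{eq:ell}) obeys $0\le\varrho\le1$ and equals $1$ for $x<1-z$. Its moments are $\int\varrho=\ell_0(z)$, $\int x^2\varrho=1/3$ and $\int x^4\varrho=z^2/3+1/5$. The static function is $\ell_0=1-\sum_{j\ge1}z^{2j}/(4j^2-1)$ for $z\le1$, and $\ell_0(z)=1-\ell_0(1/z)$. Hence $1-\ell_0\le z^2/2$ for $z\le1$, and $1/\ell_0\ge1+z^2/3$ for all $z$. Jensen's inequality with the weight $\varrho$ gives $1/\ell\ge1/\ell_0+3u^2$, and with the weight $x^2\varrho$ it gives $1/\ell\le3(z^2+u^2)+9/5$. Therefore
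\begin{equation}
\frac{z^2}{3}+3u^2\le\frac1\ell-1\le\frac45+3(z^2+u^2).
\label{eq:jensen}
\end{equation}
In addition, $\ell_0-\ell=\int dx\,\varrho\,u^2/(x^2+u^2)$ is at most $\pi u/2$, and it is at least $\pi u/4$ if $z+u\le1$. If $z+u>1$, then $z^2/3+3u^2\ge u(z+u)\ge u$. This proves the lower bound in Eq.~(\ref{eq:lemma}). For $w\ge1/5$, the upper bound follows from Eq.~(\ref{eq:jensen}) and $4/5+9w\le13w$. For $w<1/5$ we have $z<1$ and $1-\ell\le z^2/2+\pi u/2\le7w/2$, so that $1/\ell-1\le35w/3$.

Now integrate $A+B$ along the parabolas $\nu\propto k^2$, using $X=(\nu^2+\epsilon_k^2)/(2U_+\epsilon_k)$ as the coordinate. On each parabola, $z$ and $u$ are proportional to $\sqrt X$, and the measure is proportional to $X^{3/2}dX$. Since $U_-\le U_+$, the kernel satisfies
\begin{equation}
\frac{2\nu^2+\frac23\epsilon_k(\epsilon_k-U_-)}{\nu^2+\omega_k^2}\ge\frac{2X-U_-/U_+}{3(X+U_-/U_+)}\ge\frac{2X-1}{3(X+1)}.
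\end{equation}
Equation~(\ref{eq:D}) gives
\begin{equation}
\Delta=\frac{Fh}{nU_+X(X+1)^2},\qquad\frac1h=\frac{1/\ell-F}{X}+\frac{F}{X+1}.
\end{equation}
Each parabola thus contributes at least a positive multiple of $\int_0^\infty hK\,dX$, where $K=\sqrt X(2X-1)/(X+1)^3$.

Let $h_0$ be $h$ with $1/\ell$ replaced by $1+w$. Because $w/X$ is nonincreasing and $F<1$, $h_0$ increases with $X$. By Eq.~(\ref{eq:lemma}), $h_0/13\le h\le h_0$. The integral of $K$ is $5\pi/8$. Its negative part lies at $X<1/2$ and has area less than $\int_0^{1/2}\sqrt X(1-2X)\,dX=\sqrt2/15$. It follows that
\begin{equation}
\int_0^\infty hK\,dX\ge h_0(1/2)\left(\frac{5\pi}{104}-\frac{\sqrt2}{15}\right)>0.
\end{equation}
We conclude that \emph{at one-loop order the fermions raise the spin sound velocity for every mass ratio, every density ratio and every $0<F<1$}. The shift of density sound, in contrast, can have either sign~\cite{YIP01,VIV02}.

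To test the Feynman relation $S_\sigma=\epsilon_q/\omega_-(q)$, where $\omega_-$ is the corrected spin frequency, we also need the purely bosonic correction $B_0$ to the stiffness. It is fixed by the drag density $\rho_{dr}$ of Ref.~\cite{FIL05}:
\begin{equation}
B_0=-\frac{4\rho_{dr}}{m_Bn}=-\int\frac{d^3k}{(2\pi)^3}\frac{\epsilon_k}{nE_k}\frac{(E_k-\omega_k)^2}{3\omega_k(E_k+\omega_k)},
\end{equation}
where $E_k^2=\epsilon_k(\epsilon_k+2U_+)$. Write $D=\int_0^\infty de\,\mathcal{S}(k,e)\,2e/(e^2+\nu^2)$ with $\mathcal S\ge0$. At $F=0$, $\mathcal S=(\epsilon_k/nE_k)\delta(e-E_k)$. For given $e$, the $\nu$ integral in $B$ equals $[e-(e-\omega_k)^2/(e+\omega_k)]/3\omega_k$. The first term drops out of $\Delta$, because $\int de\,e\,\mathcal S=\epsilon_k/n$ for all $F$. Equation~(\ref{eq:Ls}) then gives
\begin{eqnarray}
&&\lim_{q\to0}\frac{S_\sigma(q)\,\omega_-(q)}{\epsilon_q}=1+B_0+B\nonumber\\
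&&\quad=1-\int\frac{d^3k}{(2\pi)^3}\int_0^\infty de\,\frac{\mathcal{S}(k,e)(e-\omega_k)^2}{3\omega_k(e+\omega_k)}<1.\qquad
\end{eqnarray}
Spin sound therefore does not exhaust the $f$-sum rule. Drag is known to cause such a deficit in pure Bose mixtures~\cite{ROM21}. With fermions the deficit persists even at $g_{\uparrow\downarrow}=0$, where $B_0=0$.

The shifts have a closed form at weak coupling. Let $k_Fa_{BB}\to0$ at fixed $F$, $n/n_F$ and $r=m_F/m_B$. The kernels in Eq.~(\ref{eq:AB}) are bounded, so Eq.~(\ref{eq:Delta}) and dominated convergence allow the replacements $\Delta\to\Delta_0$ and $\omega_k\to\epsilon_k$. For a particle-hole pair of energy $e=xkv_F$, the $\nu$ integrals in $A$ and $B$ give
\begin{equation}
\frac{2}{\epsilon_k(\epsilon_k+e)}+\frac{2}{(\epsilon_k+e)^2}
\quad\text{and}\quad-\frac{4\epsilon_k}{3(\epsilon_k+e)^3},
\label{eq:polaron}
\end{equation}
each weighted by $g_{FB}^2N_F\,e\,\varrho\,dx/2$. After setting $x=yz$, the $z$ integral is of Frullani type and equals $\ln|(y+1)/(y-1)|$. We obtain
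\begin{subequations}
\label{eq:closed}
\begin{eqnarray}
A&=&\alpha\left[J(r)/r-J'(r)\right],\qquad B=-\alpha rJ''(r)/3,\\
J(r)&=&\int_0^\infty\frac{dy}{y+r}\ln\left|\frac{y+1}{y-1}\right|=\int_r^\infty\frac{2\ln y}{y^2-1}\,dy,\qquad
\end{eqnarray}
\end{subequations}
with $\alpha=(1+r)^2(k_Fa_{FB})^2/\pi^2$. For equal masses, $J=\pi^2/4$ and $J''=-J'=1$, so that
\begin{equation}
\frac{\delta c_-}{c_-}=\left(\frac12+\frac{4}{3\pi^2}\right)(k_Fa_{FB})^2.
\end{equation}
For heavy bosons the coefficient approaches $m_B/4m_F$. In the weak-coupling limit $(k_Fa_{FB})^2\propto k_Fa_{BB}$, so this shift exceeds the bosonic one, which is $O(\sqrt{na_{BB}^3})$.

This limit provides two independent checks. The first kernel in Eq.~(\ref{eq:polaron}) is the medium-enhanced repulsion between two impurities found by Levinsen, Bleu and Parish~\cite{LEV24,LEV26}. The second gives the known Fermi polaron mass, $m^*/m_B=1+4(k_Fa_{FB})^2/3\pi^2$ at $r=1$~\cite{BIS73,TRE13}. Equation~(\ref{eq:AB}) extends both effects to a binary condensate of finite density.

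We next calculate the damping rate $\gamma_-$, defined by the pole at $\omega_--i\gamma_-$. Only the $M_+$ term of Eq.~(\ref{eq:Sigma}) has an imaginary part. Adding the bosonic contribution replaces $\Delta$ by $D$, which gives
\begin{equation}
\gamma_-(q)=\int_{p<q}\frac{d^3p}{(2\pi)^3}\,M_+^2\,\mathrm{Im}D(k,\Omega+i0),
\label{eq:gamma}
\end{equation}
with $\Omega=\omega_q-\omega_p$. For $p$ slightly below $q$ and $0<k<2k_F$, the point $(k,\Omega)$ lies in the particle-hole continuum, where $\mathrm{Im}D>0$. At $p=q$ we have $M_+=\omega_q[(1+S_q^2)\cos\vartheta-2S_q^2]/2$, where $\vartheta$ is the angle between $\mathbf q$ and $\mathbf p$. This vanishes at only one angle. Hence $\gamma_-(q)>0$ \emph{for every $q>0$, everywhere in the stable region}.

As $q\to0$, Eq.~(\ref{eq:M}) reduces to
\begin{equation}
M_+=\frac{c_-\sqrt{qp}}{2}\left[\cos\vartheta+t^2(1+\cos\vartheta)\right],\quad t=\frac{q-p}{k}.
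\end{equation}
With $\xi=p/q$, we have $d^3p=2\pi q^3\xi(1-\xi)^2t^{-3}d\xi\,dt$ and $1-\cos\vartheta=(1-\xi)^2(1-t^2)/2\xi t^2$. The ranges are $0<t<1$ and $\xi_0<\xi<1$, where $\xi_0=(1-t)/(1+t)$. In this limit $D$ depends only on $t$, and the $\xi$ integral is elementary:
\begin{eqnarray}
P(t)&=&\int_{\xi_0}^1d\xi\,\frac{(1-\xi)^2}{t^3}\left[(1+2t^2)\xi-\frac{1-t^4}{2t^2}(1-\xi)^2\right]^2\nonumber\\
&=&\frac{8}{105}\left[4t+\frac{11-19t+6t^2}{(1+t)^5}\right].
\end{eqnarray}
The damping rate is therefore
\begin{equation}
\gamma_-=\frac{q^5}{16\pi^2m_Bn}\,\mathrm{Im}\int_0^1\frac{c_-^2P(t)\,dt}{c_+^2\left[1-FL(tc_-/v_F)\right]-c_-^2t^2},
\label{eq:q5}
\end{equation}
where $L(x)=1-(x/2)\ln[(x+1)/(x-1)]$ and $t\to t+i0$ in the denominator. As a check, set $F=0$ and let $c_+\to c_-$ from below, so that the two condensates decouple. Since $P(1)=3/10$, we recover Beliaev's rate $3q^5/640\pi m_Bn_B$~\cite{BEL58}. For slow spin sound, with $c_-\ll(1-F)v_F$ and $c_-^2\ll(1-F)c_+^2$, we use $L\simeq1+i\pi x/2$ and $\int_0^1tP\,dt=5/42$ to find
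\begin{equation}
\gamma_-=\frac{5}{1344\pi}\,\frac{F}{(1-F)^2}\,\frac{c_-^3}{c_+^2v_F}\,\frac{q^5}{m_Bn}.
\label{eq:slow}
\end{equation}

Equation~(\ref{eq:slow}) vanishes as $c_-^3$ at the miscibility threshold $g_{\uparrow\downarrow}=g$. A different process takes over there, and the SU(2) symmetry of the threshold fixes its rate at any coupling. We now give up the loop expansion and make one assumption in its place. At threshold, the mixture is taken to be a uniform condensate with aligned spins together with a Landau Fermi liquid with a single Fermi surface~\cite{BP91}. We disregard induced $p$-wave pairing~\cite{EFR02}, so the results apply at frequencies above its gap.

By symmetry, $\theta$ enters the low-energy action only through $\partial\theta+s\,\partial\varphi$, where $s$ is now the local polarization. The coefficient of the time component is the total density $n$. The other invariants contain at least two gradients of the spin direction, and the leading symmetry-breaking term is proportional to $(g-g_{\uparrow\downarrow})s^2$. Equation~(\ref{eq:modes}) thus remains valid, with renormalized parameters $m^*$ and $U_-^*$ in $\omega_q$ and $S_q$.

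We count $q$ and $\sqrt{m^*U_-^*}$ as being of order $\kappa\to0$, so that frequencies are $O(\kappa^2)$. Every vertex bilinear in the spin fields is then $O(\kappa^2)$, except the one contained in the superfluid velocity $\mathbf{v}_s=(\nabla\theta+s\nabla\varphi)/m_B$. The longitudinal part of $s\nabla\varphi$ can be absorbed in $\theta$, which leaves a time derivative of order $\kappa^2$. The transverse part carries the Mermin-Ho vorticity~\cite{MER76} and cannot be removed. By Eq.~(\ref{eq:modes}), its matrix element for $\mathbf q\to\mathbf p$ is
\begin{equation}
|\mathbf{v}_\perp|=\frac{S_q+S_p}{2\sqrt{S_qS_p}}\,\frac{|\mathbf{q}\times\mathbf{p}|}{m_BnVk}=O(\kappa).
\label{eq:vperp}
\end{equation}

Because $\Omega/k=O(\kappa)$ is small compared with the quasiparticle velocity $v_F^*$, the fermions screen this field statically. As in Pippard's theory of ultrasonic attenuation~\cite{PIP60}, the screened vertex is then given by the equilibrium displacement $\delta\mathbf{k}$ of the Fermi surface. The quasiparticle energy in the direction $\hat{\mathbf e}$ changes by $-v_F^*\,\hat{\mathbf e}\cdot\delta\mathbf{k}$, with all Landau interactions included.

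To find $\delta\mathbf k$, note that the momentum density is $m_Bn\mathbf{v}_s+n_F\delta\mathbf{k}$. When the normal component is at rest, it also equals $\rho_s\mathbf{v}_s$, where $\rho_s$ is the superfluid mass density. Therefore
\begin{equation}
\delta\mathbf{k}=-\frac{f_nm_Bn}{n_F}\,\mathbf{v}_s,\qquad f_n\equiv1-\frac{\rho_s}{m_Bn}.
\label{eq:dk}
\end{equation}
Particle-hole pairs of momentum $\mathbf k$ and energy $\Omega$ have the density of states $k_F^2\Omega/(4\pi^2v_F^{*2}k)$ per unit volume. They lie on the circle $\hat{\mathbf e}\perp\mathbf k$, where $|\hat{\mathbf e}\cdot\delta\mathbf{k}|^2$ averages to $|\delta\mathbf{k}|^2/2$. The velocity $v_F^*$ cancels from the golden rule, which becomes
\begin{equation}
\gamma_-=\int_{p<q}\frac{d^3p}{(2\pi)^3}\,\frac{k_F^2\Omega}{8\pi k}\,|V\delta\mathbf{k}|^2.
\end{equation}
We insert Eqs.~(\ref{eq:vperp}) and (\ref{eq:dk}). For $p<q$, the integral of $|\mathbf{q}\times\mathbf{p}|^2/k^3$ over the direction of $\mathbf p$ is $8\pi p^2/3q$. With $n_F=k_F^3/6\pi^2$, this yields
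\begin{equation}
\gamma_-(q)=\frac{3\pi f_n^2}{2k_F^4q}\int_0^qdp\,p^4(\omega_q-\omega_p)\frac{(S_q+S_p)^2}{4S_qS_p}.
\label{eq:universal}
\end{equation}
This rate is $O(\kappa^6)$. The other particle-hole vertices are smaller by a factor $\kappa$. Decay into three spin quanta has an amplitude $O(\kappa^2)$ and a rate $O(\kappa^8)$, and emission of density sound is kinematically forbidden. Within Landau theory, Eq.~(\ref{eq:universal}) is therefore exact as $\kappa\to0$.

In the phonon regime $S_p/S_q=\xi$, and the integral reduces to $\frac14\int_0^1\xi^3(1-\xi)(1+\xi)^2d\xi=59/1680$. In the quadratic regime $S_p=S_q=1$, and it reduces to $\int_0^1\xi^4(1-\xi^2)d\xi=2/35$. Hence
\begin{equation}
\frac{\gamma_-}{\omega_-}=f_n^2\left(\frac{q}{k_F}\right)^4\times
\begin{cases}
59\pi/1120, & q^2\ll m^*U_-^*,\\
3\pi/35, & q^2\gg m^*U_-^*.
\end{cases}
\label{eq:limits}
\end{equation}
The masses, scattering lengths and Landau parameters enter only through $f_n$, which is a static property of the one-component Bose-Fermi mixture. The second line is the counterpart of the $q^6$ magnon damping known in half-metallic and double-exchange ferromagnets~\cite{GOL00,KAT08}. At weak coupling $f_n=O(g_{FB}^2)$, so this process lies beyond one loop. It nevertheless dominates Eq.~(\ref{eq:slow}) close to threshold, because its rate is linear in the spin sound velocity.

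The same argument covers a small spin dependence, $g_{F\uparrow}\ne g_{F\downarrow}$, near threshold. A slow spin wave then changes $k_F$ linearly in $n_s=n_\uparrow-n_\downarrow$, whose matrix element is $\sqrt{nS_q/V}$. Displacements along $\mathbf q$ vanish on the circle $\hat{\mathbf e}\perp\mathbf q$ and do not contribute. To leading order in the asymmetry, decay into a single pair adds the rate
\begin{equation}
\gamma_-'=\frac{k_F^2\omega_q}{4\pi q}\,nS_q\left(\frac{\partial k_F}{\partial n_s}\right)^2=\frac{nk_F^2q}{8\pi m^*}\left(\frac{\partial k_F}{\partial n_s}\right)^2.
\label{eq:linear}
\end{equation}
The derivative is taken at fixed fermion and mean boson chemical potentials. In mean-field theory it equals $-(g_{F\uparrow}-g_{F\downarrow})/[2v_F(1-F)]$. Comparing Eqs.~(\ref{eq:limits}) and (\ref{eq:linear}) shows how closely the two couplings must match for the $q^5$ law to be seen.

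In summary, we have found the leading effect of a Fermi sea on the spin branch of a symmetric binary condensate. At one-loop order the fermions always speed up spin sound, reduce the spin susceptibility and the long-wavelength spin structure factor, and damp every spin excitation. Near the miscibility threshold, Landau theory fixes the damping at any coupling in terms of the normal fraction of the bosons. These results hold for a uniform mixture at zero temperature, where the damping is weak and thermal processes could easily mask it. The velocity shift should be easier to observe. For $^{23}$Na in $^6$Li, the weak-coupling formula~(\ref{eq:closed}) gives $\delta c_-/c_-\approx1.3(k_Fa_{FB})^2$, about $5\%$ at $k_Fa_{FB}=0.2$. It could be sought by measuring spin sound~\cite{KIM20} with and without the fermions at the same boson density.

\end{document}
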